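\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title[A short proof of the finite index theorems]{A short proof of the finite index theorems for quadratic and cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
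Juul, Krieger, Looper, Manes, Thompson and Walton determined which quadratic and cubic polynomials over a number field have an arboreal representation of finite index, assuming the $abc$-Conjecture and, for cubics, Vojta's Conjecture. We give a short proof under the same hypotheses. The known proofs for cubics rely on the dynamical Mordell--Lang theorem and on the classifications of invariant curves and of commuting polynomials. We replace all three by Siegel's theorem and a count of branch points. We also reprove surjectivity for a family of degree $2$ rational maps.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ with algebraic closure $\Kb$, and a rational map $f\in K(x)$ of degree $d\ge2$. Write $f^n$ for its $n$-fold composite, with $f^0(x)=x$. A point is \emph{periodic} if it is fixed by some $f^n$ with $n\ge1$, and \emph{preperiodic} if its forward orbit is finite. The map $f$ is \emph{post-critically finite} (PCF) if every critical point has a finite forward orbit.

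As in \cite{JKLMTW}, we assume throughout that each set $f^{-n}(0)$ has $d^n$ elements. For a polynomial, this says that $f^n(\gamma)\ne0$ for all critical points $\gamma$ and all $n\ge1$. The sets $f^{-n}(0)$ are then the levels of a rooted $d$-ary tree $T_\infty$, in which the parent of $\theta$ is $f(\theta)$. The action of $\Gal(\Kb/K)$ on this tree is the \emph{arboreal representation} of $f$. Its image is a closed subgroup $G(f)$ of $\Aut(T_\infty)$.

These groups were first studied by Odoni \cite{Odoni}. For maps of degree two, Jones proposed a complete list of the reasons why $G(f)$ can have infinite index \cite[Conjecture~3.11]{Jones}. The versions of his conjecture that are known for polynomials use the following notion.

\begin{defn}
A polynomial $f\in K[x]$ is \textbf{eventually stable} if there is a bound, independent of $n$, on the number of irreducible factors of $f^n$ in $K[x]$.
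\end{defn}

Our aim is to give short proofs of two theorems of Juul, Krieger, Looper, Manes, Thompson and Walton \cite{JKLMTW}. The second was found independently by Bridy and Tucker \cite{BT}.

\begin{thm}\label{thm:quad}
Assume the $abc$-Conjecture for number fields. A quadratic polynomial $f\in K[x]$ satisfies $[\Aut(T_\infty):G(f)]<\infty$ if and only if it is eventually stable and not PCF.
\end{thm}

\begin{thm}\label{thm:cubic}
Assume the $abc$-Conjecture for number fields and Vojta's Conjecture for blowups of $\PP^1\times\PP^1$. A cubic polynomial $f\in K[x]$ with finite critical points $\gamma_1,\gamma_2$ satisfies $[\Aut(T_\infty):G(f)]<\infty$ if and only if it is eventually stable, it is not PCF, and $f^m(\gamma_1)\ne f^m(\gamma_2)$ for all $m\ge0$.
\end{thm}

The hard part of Theorem~\ref{thm:cubic} is to show that the two critical orbits share few prime divisors. Vojta's Conjecture gives this outside an unknown exceptional curve, and one must control the orbit points that lie on the curve. Both \cite{JKLMTW} and \cite{BT} do so through work of Huang \cite{Huang}. That route needs Xie's dynamical Mordell--Lang theorem for $\Aff^2$ \cite{Xie} and the classification of invariant curves by Medvedev and Scanlon \cite{MS}. It ends with Ritt's theorem on commuting polynomials \cite{Ritt23} and a case analysis.

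We use none of these results. Proposition~\ref{prop:curve} shows in about a page, from Siegel's theorem and the Riemann--Hurwitz formula, that the only curve that matters is the diagonal. Critical orbits that meet at different times, and polynomials with a symmetry, need no separate height estimates. The Galois theory also becomes shorter. It is enough that every vertex of a high level be moved by a transposition, so we do not have to follow ramification through composita. Apart from the two conjectures, we quote only the theorems of Belyi and Siegel and textbook facts.

Several ideas come from earlier work. The plan of producing transpositions from square-free primitive prime divisors is that of \cite{GNT,JKLMTW,BT}, and the geometric series in Proposition~\ref{prop:primes} appears in \cite[Section~5]{BT}. Lemma~\ref{lem:abc} goes back to Elkies \cite{Elkies} and Granville \cite{Granville}. Lemma~\ref{lem:vojta} is Silverman's argument \cite{Silverman}, which Huang applied to iterates. Both lemmas are proved below. The sources for Proposition~\ref{prop:curve} are given just before its statement.

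The transposition argument also gives a direct proof of the unconditional theorem in \cite{JKLMTW}.

\begin{thm}\label{thm:family}
Let $b$ be an integer such that either $b>0$ and $b\equiv2\pmod4$, or $b\equiv4\pmod8$. Put
\[
f_b(z)=\frac{z^2-2bz+1}{2(b-1)z}.
\]
Then $G(f_b)=\Aut(T_\infty)$ over $\QQ$, and $G(f_b)$ has finite index over every number field.
\end{thm}

\section{An open image theorem for quadratic and cubic polynomials}

In this section $f$ is a polynomial of degree $d\in\{2,3\}$ with leading coefficient $c$, and $\gamma_1,\dots,\gamma_{d-1}$ are the zeros of $f'$. Passing to a finite extension $K'/K$ replaces $G(f)$ by a subgroup of finite index, and multiplies the number of irreducible factors of $f^n$ by at most $[K':K]$. We may therefore assume that all $\gamma_i$ lie in $K$.

Choose a finite set $S$ of places, including the archimedean ones, such that $f\in\OS[x]$ and $c,d\in\OS^*$. Then $\gamma_i\in\OS$. By a \emph{prime} we mean a prime of $K$ outside $S$. We scale each factor of $f^n$ so that its leading coefficient is an $S$-unit; it then divides $f^n$ in $\OS[x]$. Let $T_n$ be the tree cut off at level $n$, and let $G_n\subseteq\Aut(T_n)$ be the Galois group of $f^n$, viewed as a permutation group on level $n$.

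We first recall the discriminant of an iterate (cf.~\cite{AHM}). A polynomial $P$ of degree $D$ with leading coefficient $\lambda$ has discriminant $\pm D^D\lambda^{D-1}\prod_{P'(z)=0}P(z)$, where zeros are counted with multiplicity. By the chain rule, the zeros of $(f^n)'$ are the solutions of $f^j(z)=\gamma_i$ for $0\le j<n$. At such a solution $f^n$ takes the value $f^{n-j}(\gamma_i)$. Hence, up to sign and powers of $c$ and $d$, the discriminant of $f^n$ is
\begin{equation}\label{eq:disc}
\Delta_n=\prod_{(f^n)'(z)=0}f^n(z)=\prod_{i=1}^{d-1}\prod_{j=0}^{n-1}f^{n-j}(\gamma_i)^{d^j}.
\end{equation}
This formula gives both a criterion for finite index and the obstructions to it.

\begin{prop}\label{prop:criterion}
Suppose that for all large $n$ and every irreducible factor $Q$ of $f^n$, there is a prime $\p$ dividing $Q(\gamma_1)$ with $v_\p(\Delta_n)=1$. Then $[\Aut(T_\infty):G(f)]<\infty$.
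\end{prop}

\begin{proof}
Fix such $n$, $Q$ and $\p$, and extend $\p$ to $\Kb$. The zeros of $f^n$ and of $(f^n)'$ are integral at $\p$. Since $\p$ divides $f^n(\gamma_1)$, it divides no other factor in \eqref{eq:disc}. So among the zeros of $(f^n)'$, counted with multiplicity, exactly one reduces to a zero of $f^n$, namely $\gamma_1$. Thus $f^n$ modulo $\p$ has a double root at $\gamma_1$, and its other roots are simple.

Let $\theta,\theta'$ be the two roots of $f^n$ that reduce to $\gamma_1$. At least one is a root of $Q$, because $\p\mid Q(\gamma_1)$. The inertia group at $\p$ fixes all other roots of $f^n$. It acts nontrivially, because the splitting field contains $\sqrt{\Disc(f^n)}$ and $v_\p(\Disc(f^n))=1$. Hence $(\theta\ \theta')\in G_n$. As $G_n$ is transitive on the roots of each $Q$, every vertex of level $n$ is moved by a transposition in $G_n$.

A transposition in $\Aut(T_n)$ exchanges two children of the same parent, since otherwise it would move all the children of two parents. Moreover, transpositions of $d\le3$ letters that together move every letter generate $S_d$. So $G_n$ contains the whole kernel $(S_d)^{d^{n-1}}$ of $\Aut(T_n)\to\Aut(T_{n-1})$. The index $[\Aut(T_n):G_n]$ is therefore eventually constant. Since $G(f)$ is closed, this constant is $[\Aut(T_\infty):G(f)]$.
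\end{proof}

\begin{lemma}\label{lem:obstruct}
The index $[\Aut(T_\infty):G(f)]$ is infinite if $f$ is not eventually stable, if $f$ is PCF, or if $d=3$ and $f^m(\gamma_1)=f^m(\gamma_2)$ for some $m\ge0$.
\end{lemma}

\begin{proof}
The irreducible factors of $f^n$ correspond to the orbits of $G(f)$ on level $n$. As $\Aut(T_\infty)$ is transitive on each level, the number of these orbits is at most the index. This settles the first case.

In the other two cases, \eqref{eq:disc} shows that the numbers $\Disc(f^n)$ lie in finitely many classes modulo squares. Indeed, either the $f^{n-j}(\gamma_i)$ take finitely many values, or the factors with $n-j\ge m$ occur in equal pairs. So all the $\sqrt{\Disc(f^n)}$ lie in one finite extension of $K$. It follows that $G(f)$ has finite image under the homomorphism $\Aut(T_\infty)\to\prod_{n\ge1}\{\pm1\}$ that records the sign on each level. But $\Aut(T_\infty)$ has infinite image: for each $n$, some automorphism is trivial on $T_{n-1}$ and is a transposition on level $n$.
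\end{proof}

To find the primes required by Proposition~\ref{prop:criterion} we use heights. Let $h$ be the absolute logarithmic height and $\hh$ the canonical height of $f$. Recall that $\hh=h+O(1)$, that $\hh\circ f=d\,\hh$, and that $\hh(z)>0$ unless $z$ is preperiodic \cite[Section~3.4]{ADS}. Give a prime $\p$ with residue field $k_\p$ the \emph{weight} $N_\p=\log(\#k_\p)/[K:\QQ]$. For nonzero $z,w\in\OS$ put
\[
r(z)=\sum_{\p\mid z}N_\p,\qquad r(z,w)=\sum_{\p\mid z,\ \p\mid w}N_\p .
\]
The product formula gives $r(z)\le\sum_\p v_\p(z)N_\p\le h(z)$. We state the $abc$-Conjecture for the equation $t+(1-t)=1$.

\begin{conj}[$abc$-Conjecture]\label{conj:abc}
For each $\epsilon>0$ and all $t\in K\setminus\{0,1\}$, we have $h(t)\le(1+\epsilon)\sum N_\p+O_\epsilon(1)$, where the sum is over the primes at which $t$ reduces to $0$, $1$ or $\infty$.
\end{conj}

\begin{lemma}\label{lem:abc}
Assume Conjecture~\ref{conj:abc}. If $F\in\OS[x]$ is separable of degree $D$, then $r(F(z))\ge(D-3)h(z)-O(1)$ for all $z\in\OS$ with $F(z)\ne0$.
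\end{lemma}

\begin{proof}
By Belyi's theorem \cite{Belyi}, there is a nonconstant $\phi\in\QQ(x)$ that maps its own critical points and the roots of $F$ into $\{0,1,\infty\}$. Let $m=\deg\phi$. By Riemann--Hurwitz, $\phi^{-1}\{0,1,\infty\}$ has $m+2$ points. The finite ones are the roots of $FR$ for some $R\in\OS[x]$ of degree at most $m+2-D$. We may ignore the finitely many $z$ with $R(z)=0$. Outside a fixed finite set, every prime at which $\phi(z)$ reduces to $0$, $1$ or $\infty$ divides $F(z)R(z)$. Since $h(\phi(z))=mh(z)+O(1)$, Conjecture~\ref{conj:abc} with $\epsilon=1/m$ gives
\[
(m-1)h(z)\le r(F(z))+(m+2-D)h(z)+O(1).\qedhere
\]
\end{proof}

From now on, suppose that $f$ is eventually stable and not PCF. Number the critical points so that $\gamma_1$ has the largest canonical height, and put
\[
\eta=\hh(\gamma_1)>0,\qquad x_n=f^n(\gamma_1).
\]
The number of irreducible factors of $f^n$ is nondecreasing, so it is constant from some level $N$ on. For $n\ge N$, the irreducible factors of $f^n$ are then the polynomials $g\circ f^{n-N}$, where $g$ runs over the irreducible factors of $f^N$. In particular $x\nmid f^n$ for $n>N$, so \emph{$0$ is not periodic}.

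\begin{prop}\label{prop:primes}
Assume Conjecture~\ref{conj:abc}. If $d=3$, assume also that
\begin{equation}\label{eq:gcd}
r\bigl(x_n,f^{n-j}(\gamma_2)\bigr)=o(d^n)\quad\text{as $n\to\infty$, for each fixed $j\ge0$.}
\end{equation}
Then $[\Aut(T_\infty):G(f)]<\infty$.
\end{prop}

\begin{proof}
Let $g$ be any nonconstant factor of $f^N$, and fix $k$. The polynomial $g\circ f^k$ divides $f^{N+k}$, so it is separable. Lemma~\ref{lem:abc} at $z=x_{n-N-k}$ gives $r(g(x_{n-N}))\ge(\deg g-3d^{-k})\,d^{n-N}\eta-O_k(1)$. As $k$ is arbitrary,
\begin{equation}\label{eq:many}
r(g(x_{n-N}))\ge(\deg g)\,d^{n-N}\eta-o(d^n).
\end{equation}

We claim that the primes $\p\mid x_n$ with $v_\p(\Delta_n)>1$ have total weight $o(d^n)$. Those with $\p^2\mid x_n$ have weight at most $h(x_n)-r(x_n)$, which is $o(d^n)$ by \eqref{eq:many} with $g=f^N$. By \eqref{eq:disc}, the others have weight at most
\[
\sum_{(i,j)\ne(1,0)}r\bigl(x_n,f^{n-j}(\gamma_i)\bigr),\qquad 1\le i<d,\quad 0\le j<n.
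\]
For fixed $(i,j)$ the summand is $o(d^n)$. If $i=2$, this is \eqref{eq:gcd}. If $i=1$, a prime dividing both $x_{n-j}$ and $x_n=f^j(x_{n-j})$ divides the fixed nonzero number $f^j(0)$. Also, each summand is at most $h(f^{n-j}(\gamma_i))\le \kappa d^{n-j}$, with $\kappa$ depending only on $f$. So for any $J$ the whole sum is at most $o(d^n)+\kappa d^{n-J}$. This proves the claim.

Now compare the claim with \eqref{eq:many}. For large $n$ and each irreducible factor $g$ of $f^N$, some prime dividing $g(x_{n-N})=(g\circ f^{n-N})(\gamma_1)$ has $v_\p(\Delta_n)=1$. So Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Combine Lemma~\ref{lem:obstruct} with Proposition~\ref{prop:primes}.
\end{proof}

For cubics it remains to prove \eqref{eq:gcd}. We state Vojta's Conjecture in the form used in \cite{Huang}, and need it only for blowups of $\PP^1\times\PP^1$ at finitely many points.

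\begin{conj}[Vojta's Conjecture \cite{Vojta}]\label{conj:vojta}
Let $V$ be a smooth projective variety over $K$ with canonical divisor $\mathcal K$, let $A$ be an ample divisor, and let $\epsilon>0$. Then $h_{\mathcal K}\le\epsilon h_A+O(1)$ on $V(K)$ outside a proper Zariski-closed subset.
\end{conj}

\begin{lemma}\label{lem:vojta}
Assume Conjecture~\ref{conj:vojta}. If $F\in\OS[x]$ is nonconstant and separable, then there is a curve $W\subset\Aff^2$, possibly reducible, such that
\[
r(F(x),F(y))\le3\bigl(h(x)+h(y)\bigr)+O(1)\quad\text{for all }(x,y)\in\OS^2\setminus W.
\]
\end{lemma}

\begin{proof}
The subscheme $F(x)=F(y)=0$ is finite and reduced, so the blowup $V$ of $\PP^1\times\PP^1$ along it is smooth. Let $E$ be the exceptional divisor, and let $H$ be the pullback of a divisor of type $(1,1)$. Then $h_H=h(x)+h(y)+O(1)$ and $\mathcal K\sim E-2H$, and $A=mH-E$ is ample for large $m$. Taking $\epsilon=1/m$ gives $(1+1/m)h_E\le3h_H+O(1)$ outside a curve $W$, which we enlarge to contain $F(x)F(y)=0$.

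Over $\Aff^2$, the ideal of $E$ is generated by $F(x)$ and $F(y)$. So for $x,y\in\OS$, the local height of $E$ at $\p$ may be taken to be $\min\{v_\p(F(x)),v_\p(F(y))\}N_\p$. The local heights at places in $S$ are bounded below, since $E$ is effective. Hence $r(F(x),F(y))\le h_E+O(1)$, and the lemma follows.
\end{proof}

The next proposition deals with the exceptional curve, and is unconditional. Pulling a curve back along an orbit and applying Siegel's theorem is a device used in \cite{GTZ,Xie}. Step~1 is a direct proof of a special case of a theorem of Pakovich \cite{Pakovich}, who has applied that theorem to intersections of orbits \cite{Pakovich26}. The use of the cycle at infinity in Step~2 goes back to Ritt \cite{Ritt22}. We write $\Phi(x,y)=(f(x),f(y))$.

\begin{prop}\label{prop:curve}
Let $d=3$. Suppose that $\gamma_1\ne\gamma_2$, that neither $\gamma_i$ is preperiodic, and that $0$ is not periodic. Let $a,b\in\OS$, with neither one preperiodic. If an irreducible curve $C\subset\Aff^2$ over $\Kb$ contains $(0,0)$ and infinitely many of the points $\Phi^n(a,b)$, then $C$ is the diagonal.
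\end{prop}

\begin{proof}
Put $C_0=C$. If $C_k$ contains infinitely many points of the orbit of $(a,b)$, then so does some irreducible component $C_{k+1}$ of $\Phi^{-1}(C_k)$. Each $C_k$ has infinitely many $K$-points, so it is defined over $K$. Siegel's theorem says that a geometrically irreducible affine curve with infinitely many $S$-integral points has geometric genus zero \cite[Section~D.9]{HS}. So the function fields
\[
\Kb(C_0)\subseteq\Kb(C_1)\subseteq\cdots,
\]
embedded by means of $\Phi$, all have genus zero. Let $L$ be their union, and let $X_k,Y_k\in L$ be the coordinate functions on $C_k$. These are nonconstant, because $a$ and $b$ are not preperiodic. They satisfy $f(X_{k+1})=X_k$ and $f(Y_{k+1})=Y_k$.

\smallskip
\emph{Step 1: $L=\bigcup_k\Kb(X_k)=\bigcup_k\Kb(Y_k)$.}
By symmetry, it is enough to prove the first equality. Let $u\in L$. The degree of $\Kb(u,X_k)/\Kb(X_k)$ is nonincreasing in $k$, so for large $k$ it has a constant value $e$. Consider only such $k$, and suppose that $e>1$.

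This extension defines a cover of the $X_k$-line. The cover has genus zero, since $\Kb(u,X_k)$ lies in some $\Kb(C_m)$. By Riemann--Hurwitz its total ramification is $2e-2$, of which at most $e-1$ lies over $\infty$. So its set $B_k$ of finite branch points satisfies
\[
1\le\#B_k\le2e-2.
\]
Because the degree does not drop, the cover at level $k+1$ is the full pullback along $f$ of the cover at level $k$. Hence \emph{every noncritical point of $f^{-1}(B_k)$ lies in $B_{k+1}$}.

As $\gamma_1\ne\gamma_2$, a finite critical value of $f$ has one noncritical preimage, and every other finite point has three. Therefore $B_k\subseteq f(B_{k+1})$, and $\#B_{k+1}\ge\#B_k$ with equality only if $B_k\subseteq\{f(\gamma_1),f(\gamma_2)\}$. Since $\#B_k$ is bounded, this inclusion holds for all large $k$. For such $k$, choose $z\in B_{k+2}$ with $f(z)\in B_{k+1}$ and $f^2(z)\in B_k$. Two of these three critical values coincide, so a critical point is preperiodic. This contradiction shows that $e=1$, that is, $u\in\Kb(X_k)$.

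\smallskip
\emph{Step 2: the two towers differ by a shift.}
The extension $\Kb(Y_l)/\Kb(Y_0)$ has degree $3^l$ and is totally ramified at $\infty$, so its monodromy group contains a $3^l$-cycle. Intermediate fields correspond to blocks of this group containing a given letter. A full cycle has at most one such block of each size. Hence the only intermediate fields are $\Kb(Y_0),\dots,\Kb(Y_l)$.

By Step~1 we can choose $k$ with $Y_0\in\Kb(X_k)$, and then each $\Kb(X_{k+i})$ lies between $\Kb(Y_0)$ and some $\Kb(Y_l)$. Comparing degrees over $\Kb(Y_0)$, we find $j\ge0$ such that $\Kb(X_{k+i})=\Kb(Y_{j+i})$ for all $i\ge0$.

\smallskip
\emph{Step 3: the equation of $C$.}
By Step~2, $Y_{j+i}=\ell_i(X_{k+i})$ for M\"obius maps $\ell_i$, and these satisfy $\ell_i\circ f=f\circ\ell_{i+1}$. So $\ell_{i+1}$ preserves the ramification indices of $f$: it fixes $\infty$ and permutes $\gamma_1,\gamma_2$. It is therefore either $z\mapsto z$ or $z\mapsto\gamma_1+\gamma_2-z$. Comparing leading coefficients in $\ell_1\circ f=f\circ\ell_2$ gives $\ell_1=\ell_2$. This map $\ell$ commutes with $f$, and $\ell^2$ is the identity.

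The relation $Y_{j+1}=\ell(X_{k+1})$ can also be written $X_{k+1}=\ell(Y_{j+1})$. After exchanging the coordinates if necessary, we may thus assume $j\ge k$. Applying $f^{j+1}$ gives $Y_0=\psi(X_0)$ with $\psi=\ell\circ f^{j-k}$, so $C$ is the graph of $\psi$. Since $(0,0)\in C$, the point $0$ is fixed by $\psi$, and hence by $\psi^2=f^{2(j-k)}$. As $0$ is not periodic, $j=k$ and $\psi=\ell$. Finally, $\ell$ fixes $0$ and commutes with $f$, so it also fixes $f(0)\ne0$. An affine map with two finite fixed points is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The conditions are necessary by Lemma~\ref{lem:obstruct}. Suppose that they hold. By Proposition~\ref{prop:primes}, we need only prove \eqref{eq:gcd}. This is clear if $\gamma_2$ is preperiodic, so suppose that it is not. Fix $j\ge0$, and put
\[
a=f^j(\gamma_1),\qquad b=\gamma_2,\qquad (a_n,b_n)=\Phi^n(a,b).
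\]
We must show that $r(a_n,b_n)=o(3^n)$. No point $(a_n,b_n)$ lies on the diagonal. For $j=0$ this is a hypothesis, and for $j>0$ it holds because $\hh(a)>\eta\ge\hh(b)$.

Fix $k$, and let $W$ be the curve that Lemma~\ref{lem:vojta} gives for $F=f^k$. If $n>k$ and $(a_{n-k},b_{n-k})\notin W$, then
\begin{equation}\label{eq:final}
r(a_n,b_n)\le3^{n-k+1}\bigl(\hh(a)+\hh(b)\bigr)+O_k(1).
\end{equation}
For the other $n>k$, the point $(a_n,b_n)$ lies on one of the finitely many irreducible components $C$ of $\Phi^k(W)$. After discarding finitely many $n$, we may assume that $C$ contains infinitely many points of the orbit. Then $C$ is not the diagonal, so $(0,0)\notin C$ by Proposition~\ref{prop:curve}. Let $P\in\OS[x,y]$ be an equation for $C$. Every prime dividing both $a_n$ and $b_n$ divides $P(0,0)\ne0$, so $r(a_n,b_n)$ is bounded for these $n$. Thus \eqref{eq:final} holds for all large $n$. Since $k$ is arbitrary, $r(a_n,b_n)=o(3^n)$.
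\end{proof}

\section{A family of rational maps with surjective representation}

For the maps $f_b$, congruences supply the primes and no conjecture is needed. The congruences below are those of \cite{JKLMTW}. A short inertia computation replaces the criterion of Jones and Manes \cite{JM} that is used there.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Write $f=f_b$. Its critical points are $\pm1$, and it sends $1\mapsto-1$ and $0\mapsto\infty\mapsto\infty$. We have $f^n(-1)=u_n/w_n$, where $u_1=1+b$, $w_1=1-b$ and
\[
u_{n+1}=\tfrac12(u_n^2+w_n^2)-bu_nw_n,\qquad w_{n+1}=(b-1)u_nw_n .
\]
By induction, $u_n$ and $w_n$ are odd and coprime, and $b-1$ divides $w_n$. For coprimality, note that a prime dividing $w_{n+1}$ divides exactly one of $u_n$ and $w_n$, and so does not divide $2u_{n+1}$.

If $b>0$ and $b\equiv2\pmod4$, induction gives $u_n>0>w_n$ and $u_n\equiv3\pmod4$. If $b\equiv4\pmod8$, it gives $u_n\equiv5$ and $w_n\equiv\pm3\pmod8$, because an integer congruent to $\pm3$ modulo $8$ has square congruent to $9$ modulo $16$. In both cases $|u_n|$ is not a square. Fix $n\ge1$ and a prime number $p$ with $v_p(u_n)$ odd. Then $p\nmid2(b-1)w_n$, so $f$ reduces modulo $p$ to a map of degree $2$ with critical points $\pm1$.

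Write $f^n=P/Q$ with $P,Q\in\ZZ[z]$ coprime modulo $p$ and $P$ monic of degree $2^n$. Since $0\mapsto\infty\mapsto\infty$, the orbit $1\mapsto-1\mapsto\cdots$ meets $0$ modulo $p$ only once, at $f^n(-1)$. By the chain rule, $P$ modulo $p$ has a double root at $-1$, and its other roots are simple. Hensel's lemma gives a monic factor $q\in\ZZ_p[z]$ of $P$ with $q\equiv(z+1)^2\pmod p$. Write $f^n=qU$. Then $U(-1)$ is a $p$-adic unit and $U'(-1)\in\ZZ_p$. So $v_p(q(-1))=v_p(u_n)$, and the equation $(f^n)'(-1)=0$ shows that $q(-1)$ divides $q'(-1)$. Hence
\[
\Disc(q)=q'(-1)^2-4q(-1)
\]
has odd valuation. It follows that $P$ is separable, and that inertia at $p$ exchanges the roots of $q$ and fixes the other roots of $P$.

Thus the Galois group $G_n$ of $P$ over $\QQ$ contains a transposition, which must exchange the two children of a vertex. If $G_{n-1}=\Aut(T_{n-1})$, then $G_n$ is transitive on level $n-1$, so the conjugates of this transposition generate the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$. By induction $G_n=\Aut(T_n)$ for all $n$, and so $G(f)=\Aut(T_\infty)$ over $\QQ$. Over a number field $K$, the index is at most $[K:\QQ]$.
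\end{proof}

\end{document}
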